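\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\calA}{{\cal A}}
\newcommand{\calF}{{\cal F}}
\newcommand{\calT}{{\cal T}}
\newcommand{\cube}{\{0,1\}^n}
\newcommand{\dep}{\mathrm{dep}}
\newcommand{\qed}{\hfill$\Box$}
\allowdisplaybreaks

\begin{document}
\title{The Optimal Accuracy of the Shape Theorem for\\ Rate-Distortion Functions of Individual Strings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vereshchagin and Vit\'anyi proved that every curve that obeys the obvious slope constraints lies within $O(\sqrt{n\log n})$ bits of the algorithmic rate-distortion function of some $n$-bit string, provided that the distortion balls have a covering coefficient $\alpha$ that is polynomial in $n$. We determine the best accuracy that such a theorem can have: it is $\sqrt{(n\log\alpha)/8}+O(\sqrt n+\log\alpha)$. In particular, the order $\sqrt{n\log n}$ cannot be improved. The converse is attained by a metric on the binary cube, under which almost every curve is missed by asymptotically at least half of that amount. The last section treats a counterpart that involves no Kolmogorov complexity: under the same covering condition, the worst-case redundancy of embedded codes is $\sqrt{2n\log\alpha}+O(\sqrt n+\log\alpha)$.\\

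\noindent
{\bf Index Terms:} lossy compression, individual sequences, Kolmogorov complexity, structure function, list recovery, successive refinement.
\end{abstract}

\section{Introduction}

We study lossy compression of an individual binary string, with the rate measured by Kolmogorov complexity \cite{YS93}, \cite{VV10}, \cite{RV12}. The central object is the algorithmic rate-distortion function of the string, which gives the least complexity of a distortion ball of a prescribed size that contains it. Shannon's rate-distortion function is always convex, but its algorithmic counterpart need not be, and a basic problem is to describe the shapes that it can take.

This problem was first solved for list distortion, where every finite set is a ball and the function in question is the inverse of Kolmogorov's structure function \cite{GTV01}, \cite{VV04}, \cite[Chap.\ 14]{SUV17}. In that case, the only constraint is that the slope must lie between zero and one in absolute value, and every simple curve of this kind is realized by some $n$-bit string to within $O(\log n)$ bits \cite{VV04}.

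For general distortion measures, the state of the art is the shape theorem of Vereshchagin and Vit\'anyi \cite[Theorem 1]{VV10}. Its main hypothesis is that every ball can be covered by smaller balls, whose number exceeds the volume ratio by a factor of at most $\alpha$, the {\em covering coefficient}. When $\alpha$ is polynomial in $n$, the same curves are realized as for list distortion, but only to within $O(\sqrt{n\log n})$ bits. This error term reappears in the surveys \cite{VS15}, \cite{VS17} and is inherited by later results \cite{Milovanov15}; see also \cite{KV26} for a recent study of the related maximization problem. It has remained open whether the term is necessary or merely a product of the proof. We know of no published super-logarithmic lower bound.

In this paper we settle the question, including the leading constant. In the worst case over distortion measures and curves, the accuracy is
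$$\sqrt{\frac{n\log\alpha}{8}}+O(\sqrt n+\log\alpha).$$
The converse uses a metric built from a random list-recoverable code. Under this metric, a string that follows the prescribed curve gives away about $\log\alpha$ of its own bits in each of many blocks, and the total loss eventually becomes visible. The direct part refines the enumeration argument of \cite{VV10} by a greedy step, which is what makes the two constants agree. Two limitations should be stated. The converse concerns the worst distortion measure, and it says nothing about any particular classical one, such as Hamming distortion. Also, the leading constant is determined only when $\alpha\to\infty$ and $\log\alpha=o(n)$, a range that includes $\alpha=n^\nu$ for every $\nu>0$.

Section \ref{nps} fixes the notation and formulates the problem. Sections \ref{leak} and \ref{tree} each contain one lemma, the first for the converse and the second for the direct part. The main theorem is stated and proved in Section \ref{main}, and Section \ref{beyond} turns to embedded codes.

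\section{Notation and Problem Setting}
\label{nps}

All logarithms are binary, $[u]_+=\max\{u,0\}$, and $|B|$ is the cardinality of a set $B$. The string length is $n\ge2$. We write $C(y)$ and $C(y|z)$ for plain and conditional Kolmogorov complexity. Finite sets, families of sets, functions and trees are encoded by listing them in a fixed order, and all ties in the constructions below are broken by a fixed computable rule.

We use three standard facts \cite{SUV17}. First, for an integer $k\ge0$, fewer than $2^k$ objects $y$ satisfy $C(y|z)<k$, and they can be enumerated from $k$ and $z$. Second, an element of an enumerable set can be described by its index in the enumeration. Third, for strings of length at most $n$, the symmetry of information holds:
\begin{equation}
\label{soi}
C(y,z)=C(y)+C(z|y)+O(\log n).
\end{equation}

A distortion measure enters the problem only through the family $\calA_n$ of its non-empty balls in $\cube$. Let $2\le\alpha\le2^n$. Following \cite{VV10}, we call $\calA_n$ {\em $\alpha$-admissible} if it meets the following requirements:
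\begin{itemize}
\item[(i)] $\cube\in\calA_n$;
\item[(ii)] $C(\calA_n)\le c_0\log n$;
\item[(iii)] for every $A\in\calA_n$ and every integer $1\le c\le|A|$, the set $A$ can be covered by at most $\alpha|A|/c$ members of $\calA_n$, each of cardinality at most $c$.
\end{itemize}
Here $c_0$ is a fixed constant, large enough for the families constructed below. The constants in all $O(\cdot)$ terms depend only on $c_0$ and on the reference machine.

It is convenient to measure the size of a ball by its {\em depth},
$$\dep(B)=n-\lceil\log|B|\rceil,$$
so that $\dep(B)\ge t$ if and only if $|B|\le2^{n-t}$. The {\em rate-distortion function} of $x\in\cube$ is
\begin{equation}
F_x(t)=\min\{C(B):~x\in B\in\calA_n,~\dep(B)\ge t\},\qquad t=0,1,\ldots,n.
\end{equation}
In the notation of \cite{VV10}, $F_x(t)=g_x(n-t)$, where $g_x$ is the canonical rate-distortion function.

By (iii), if $u\le t\le n$, then a member of depth at least $u$ is covered by at most $\alpha2^{t-u}$ members of depth at least $t$. Specifying one of them by its index shows that, for all $t$,
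\begin{equation}
\label{cover}
F_x(t)\le C(B)+[t-u]_++\log\alpha+O(\log n)\qquad\mbox{whenever } x\in B\in\calA_n,~\dep(B)\ge u.
\end{equation}

A {\em curve} is a function $f$ on $\{0,\ldots,n\}$ with $f(0)=0$ and $f(t)-f(t-1)\in\{0,1\}$. The set of all $2^n$ curves is denoted by $\calF_n$. With a curve $f$ we associate $h(t)=t-f(t)$, which is also a curve, and we put $f(t)=f(n)$ for $t>n$. The accuracy with which $f$ can be realized is
\begin{equation}
E(f,\calA_n)=\min_{x\in\cube}\ \max_{0\le t\le n}|F_x(t)-f(t)|.
\end{equation}
For polynomially bounded $\alpha$, \cite[Theorem 1]{VV10} asserts that every $F_x$ is within $O(\log n)$ of some curve, and that $E(f,\calA_n)=O(\sqrt{n\log n})$ for every curve $f$. Our goal is to find the maximum of $E(f,\calA_n)$ over all curves and all $\alpha$-admissible families.

\section{The Information Leaked by Mid-Block Descriptions}
\label{leak}

The converse rests on a single phenomenon, which we isolate here. We assign to every string a description of every length $t$, in such a way that the descriptions are almost, but not exactly, prefixes of one another. Three definitions are needed.

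\medskip\noindent
1. Let $a\ge1$ be an integer, let $m\ge0$ be the largest integer with $(2m+1)ma\le n$, and let $b=ma$. Since $2m^2a\le n<(2m+3)(m+1)a\le2(m+2)^2a$, we have
\begin{equation}
\label{mb}
\sqrt{\frac{n}{2a}}-2<m\le\sqrt{\frac{n}{2a}},\qquad \sqrt{\frac{na}{2}}-2a<b\le\sqrt{\frac{na}{2}}.
\end{equation}
We also set $\gamma=2a+\lceil\sqrt n\,\rceil$.

\medskip\noindent
2. A string $x\in\cube$ is parsed as
$$x=(x_1,\ldots,x_m,s_1,\ldots,s_m,x_*),$$
where the {\em blocks} $x_k$ have $2b$ bits each, the {\em selectors} $s_k$ have $a$ bits each, and $x_*$ holds the remaining bits. For every $s\in\{0,1\}^a$, let $\Pi_s$ be a permutation of $\{0,1\}^{2b}$, and let $\pi_s(w)$ denote the first $b$ bits of $\Pi_s(w)$.

\medskip\noindent
3. We say that $t$ is {\em interior to block $k$} if $2b(k-1)<t<2bk$. In that case, $D_t(x)$ denotes the first $t$ bits of $(x_1,\ldots,x_{k-1},\Pi_{s_k}(x_k))$. For every other $t\in\{0,\ldots,n\}$, it denotes the first $t$ bits of $x$. A {\em cell of level $t$} is a set of the form $\{x:~D_t(x)=D_t(y)\}$.

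\medskip
Whatever the permutations are, the following properties hold.
\begin{itemize}
\item[(P1)] Every cell of level $t$ has $2^{n-t}$ elements, because replacing $x_k$ by $\Pi_{s_k}(x_k)$ is a bijection of $\cube$.
\item[(P2)] Let $t\le u$. Then $D_t(x)$ is a prefix of $D_u(x)$, unless $t$ is interior to some block $k$ and $u\ge2bk$. In that exceptional case, $D_u(x)$ begins with $x_1,\ldots,x_k$, and so $D_t(x)$ is determined by $D_u(x)$ and $s_k$.
\item[(P3)] For $t\le u$, the map $D_u$ takes at most $2^{a+u-t}$ values on a cell of level $t$. This is clear in the prefix case. In the exceptional case, $D_u(x)$ is determined by $D_t(x)$, by $s_k$, by the last $2bk-t$ bits of $\Pi_{s_k}(x_k)$, and by $u-2bk$ further bits.
\end{itemize}
For $x\in\cube$, define the increments
\begin{equation}
\delta_i(x)=C(D_{ib}(x))-C(D_{(i-1)b}(x)),\qquad i=1,\ldots,2m+1.
\end{equation}

\begin{lemma}
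\label{lem1}
Let $m\ge1$. There are permutations $\{\Pi_s\}$, computable from $n$ and $a$, for which the following holds once $n$ exceeds a constant. If $x$ satisfies
\begin{equation}
\label{active}
\delta_{2k-1}(x)\le b-3\gamma\quad\mbox{and}\quad\delta_{2k}(x)\ge3\gamma\qquad\mbox{for all }k=1,\ldots,m,
\end{equation}
then $\delta_{2m+1}(x)\le O(\sqrt n)$.
\end{lemma}

\noindent
{\em Discussion.}

\noindent
1. The last increment, $\delta_{2m+1}(x)$, is essentially the complexity of the selectors given the blocks. The selectors occupy $b\approx\sqrt{na/2}$ bits, so for large $a$ the lemma says that the blocks almost determine them.

\noindent
2. Condition (\ref{active}) says that the projection $\pi_{s_k}(x_k)$ is compressible and is simpler than $x_k$ itself. For a well chosen code, only a few projections of $x_k$ can have both properties, and this singles out $s_k$.

\noindent
3. The combinatorial property that we need is a form of list recovery, or equivalently, of unbalanced expansion \cite{GUV09}, \cite{RV25}. Step 2 of the proof follows an idea of Muchnik \cite{Muchnik02}: a string with many neighbors in a small enumerable set must itself be simple.

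\medskip\noindent
{\em Proof of Lemma \ref{lem1}.}

{\em Step 1: choice of the permutations.} Let $r=\lceil8b/\gamma\rceil$. For $T\subseteq\{0,1\}^b$, let $V(T)$ be the set of all $w\in\{0,1\}^{2b}$ such that $\pi_s(w)\in T$ for at least $r$ values of $s$. We claim that the permutations can be chosen so that
\begin{equation}
\label{list}
|V(T)|<|T|\qquad\mbox{whenever }1\le|T|\le2^{b-\gamma}.
\end{equation}
Draw them independently and uniformly. A violation of (\ref{list}) with $|T|=\ell$ is witnessed by the set $T$, by $\ell$ distinct strings $w$, and by $r$ distinct values of $s$ for each of these strings. There are at most $2^{b\ell}\cdot2^{2b\ell}\cdot2^{ar\ell}$ candidate witnesses.

The strings of length $2b$ whose first $b$ bits lie in $T$ form a fraction at most $2^{-\gamma}$ of $\{0,1\}^{2b}$. A uniform permutation maps $j$ given distinct strings into such a set with probability at most $2^{-\gamma j}$. Hence each candidate is a witness with probability at most $2^{-\gamma r\ell}$. Since $r(\gamma-a)\ge r\gamma/2\ge4b$, the probability that (\ref{list}) fails is at most a finite sum of the form
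$$\sum_{\ell\ge1}2^{[3b-r(\gamma-a)]\ell}\le\sum_{\ell\ge1}2^{-b\ell}<1.$$
We take the first collection that satisfies (\ref{list}), which can be found by exhaustive search.

{\em Step 2: few projections of a block are simple.} Fix $x$ satisfying (\ref{active}), and write $y_k=(x_1,\ldots,x_{k-1})$ and $z_k=\pi_{s_k}(x_k)$. By (\ref{soi}),
\begin{equation}
\label{cond}
C(z_k|y_k)=\delta_{2k-1}(x)+O(\log n),\qquad C(x_k|y_k)=\delta_{2k-1}(x)+\delta_{2k}(x)+O(\log n).
\end{equation}
Let $j_k$ be the least positive integer with $C(z_k|y_k)<j_k\gamma$, and let
$$T_k=\{z\in\{0,1\}^b:~C(z|y_k)<j_k\gamma\}.$$
Since $\gamma\ge\sqrt n$, for large $n$ we have
$$j_k\gamma\le C(z_k|y_k)+\gamma\le\delta_{2k-1}(x)+2\gamma\le b-\gamma.$$
Thus $j_k\le r$. Also, $z_k\in T_k$ and $|T_k|<2^{j_k\gamma}\le2^{b-\gamma}$, so (\ref{list}) gives $|V(T_k)|<2^{j_k\gamma}$.

Both $T_k$ and $V(T_k)$ can be enumerated from $y_k$, $j_k$, $n$ and $a$. If $x_k$ belonged to $V(T_k)$, we would therefore have
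$$C(x_k|y_k)\le j_k\gamma+O(\log n)\le\delta_{2k-1}(x)+2\gamma+O(\log n).$$
For large $n$, this contradicts (\ref{cond}), because $\delta_{2k}(x)\ge3\gamma$. Consequently, the set
$$J_k=\{s:~\pi_s(x_k)\in T_k\},$$
which contains $s_k$, has fewer than $r$ elements.

{\em Step 3: describing the selectors.} The set $J_k$ can be enumerated from $x_1,\ldots,x_k$, $j_k$, $n$ and $a$. Given the blocks, all the selectors are therefore specified by the numbers $j_k$ together with the indices of the $s_k$ in the sets $J_k$. There are at most $r^{2m}$ possibilities for these data. Now $D_{2mb}(x)$ consists of the blocks, and $D_{(2m+1)b}(x)$ consists of the blocks and the selectors. Hence
$$\delta_{2m+1}(x)\le2m\log r+O(\log n).$$
By (\ref{mb}), $r\le8b/\sqrt n+1\le7\sqrt a$, and so $2m\log r\le\sqrt{2n/a}\,\log(7\sqrt a)=O(\sqrt n)$. \qed

\section{The Complexity of a Surviving Path}
\label{tree}

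For the direct part, we need a string that avoids all balls that are too simple and yet lies in some balls that are nearly as simple. This section reduces that task to the construction of a suitable tree.

Fix an admissible family $\calA_n$ and a curve $f$, and let $\lambda=\lceil\log(4(n+1))\rceil$. For a non-empty set $Q\subseteq\cube$, define
\begin{equation}
\mu(Q)=\max_{B\in\calA_n}2^{f(\dep(B))}|B\cap Q|,\qquad\kappa(Q)=\log\frac{\mu(Q)}{|Q|}.
\end{equation}
We call $\kappa(Q)$ the {\em cost} of $Q$. The function $\mu$ is monotone under inclusion. It satisfies $|Q|\le\mu(Q)\le2^n$, so that $0\le\kappa(Q)\le n$ and $\kappa(\cube)=0$. Moreover, for every integer $u\ge0$,
\begin{equation}
\label{sizecost}
|Q|\ge2^{n-u}\quad\Longrightarrow\quad\kappa(Q)\le f(u).
\end{equation}
Indeed, a ball of depth $t\le u$ contributes at most $2^{f(u)}|Q|$ to the maximum. A ball of depth $t>u$ contributes at most $2^{f(t)+n-t}\le2^{f(u)+n-u}\le2^{f(u)}|Q|$.

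A {\em refinement tree} is a finite rooted tree whose nodes are non-empty subsets of $\cube$, with the following properties. The root is $\cube$. The children of an internal node are disjoint subsets of it, and together they contain at least $1/8$ of its elements. Every node carries a {\em label}, which is a member of $\calA_n$ that contains it. We denote by $\kappa^*(Q)$ the largest cost among the node $Q$ and its ancestors.

\begin{lemma}
\label{lem2}
Let $\calT$ be a refinement tree of height at most $L$, where $L\ge1$. Then there are a leaf of $\calT$ and a string $x$ in that leaf such that
\begin{enumerate}
\item[(a)] $F_x(t)\ge f(t)-3L-\lambda$ for all $t$;
\item[(b)] if $Q$ is a node on the path from the root to that leaf and $B$ is its label, then
$$C(B)\le\kappa^*(Q)+C(\calT,f)+O(\log n+\log L).$$
\end{enumerate}
\end{lemma}

\noindent
{\em Discussion.}

\noindent
1. The overall strategy is that of \cite{VV10}: enumerate the balls that are too simple, delete their elements, maintain a chain of sets that are not yet exhausted, and count the changes.

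\noindent
2. The difference is in the accounting. We charge a ball only for its intersection with the current node, rather than for its whole volume. Thus a node may be much smaller than its label and still be cheap, as long as no ball of the family fits it closely.

\medskip\noindent
{\em Proof of Lemma \ref{lem2}.}
Call $B\in\calA_n$ {\em forbidden} if $C(B)<f(\dep(B))-3L-\lambda$, and put $\xi(B)=8^L2^{-f(\dep(B))}$. There are fewer than $2^{f(t)-3L-\lambda}$ forbidden balls of depth $t$, so
\begin{equation}
\label{budget}
\sum_{B\ \mathrm{forbidden}}\xi(B)\le(n+1)2^{-\lambda}\le\frac14.
\end{equation}
We enumerate the forbidden balls, and as each one appears, we {\em delete} its elements.

Consider the random string obtained by starting at a node $Q$, moving repeatedly to a child chosen with probability proportional to its size, and finally choosing a uniform element of the leaf reached. Every string is produced with probability at most $8^L/|Q|$. Let $\beta(Q)$ be the probability that this random string has been deleted so far. Then $\beta(Q)$ never decreases with time, and for an internal node it is a weighted average of the values at the children. The appearance of $B$ increases $\beta(Q)$ by at most
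\begin{equation}
\label{increase}
8^L\,\frac{|B\cap Q|}{|Q|}\le2^{\kappa(Q)}\xi(B).
\end{equation}
In particular, the root always has $\beta\le1/4$.

Let $\theta_j=1/4+j/(2L)$, and order the children of every node by non-decreasing cost. We maintain a path from the root to a leaf whose node at distance $j$ from the root has $\beta\le\theta_j$. To {\em rebuild from position $j$} means to select, successively for $i=j,j+1,\ldots$ until a leaf is reached, the first child of the node at position $i-1$ that has $\beta\le\theta_{i-1}$. Such a child exists by averaging. Initially, we rebuild from position 1. After each deletion, if the path violates its constraints, we let $j\ge1$ be the first violated position, say that the node at that position {\em fails}, and rebuild from position $j$.

There are finitely many forbidden balls, so the path eventually stabilizes. Its leaf has $\beta\le3/4$ and hence contains a string $x$ that is never deleted. No forbidden ball contains $x$, and since $f$ is non-decreasing, this proves (a).

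For (b), fix an integer $0\le k\le n$. Between the selection of a node at position $j$ and its failure, its value of $\beta$ grows by more than $1/(2L)$. If its cost is at most $k$, then by (\ref{increase}), the balls that appear during this period have total weight $\sum\xi(B)>2^{-k}/(2L)$. For a fixed position, these periods are disjoint. By (\ref{budget}), nodes of cost at most $k$ therefore fail at most $L^22^k/2$ times altogether.

When a node fails, its replacement comes later in the ordering of the siblings. This is because the earlier siblings already had $\beta>\theta_{j-1}$ when the failed node was selected, and $\beta$ never decreases. Hence the cost of a failed node is at most that of its replacement.

Now suppose that a node $Q$ with $\kappa^*(Q)\le k$ is selected in a rebuilding other than the initial one. The replacement of the failed node is $Q$ or an ancestor of $Q$, so the failed node had cost at most $k$. Each rebuilding selects at most $L$ nodes. Thus the number of selections of nodes with $\kappa^*\le k$ is at most
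$$L(1+L^22^k/2)\le2L^32^k.$$
These selections can be enumerated from $\calT$, $f$, $\calA_n$, $L$ and $k$. Taking $k=\lceil\kappa^*(Q)\rceil$ and describing $Q$ by its index gives (b) for every node other than the root. For the root, (b) is trivial. \qed

\section{Main Result}
\label{main}

We first turn the descriptions of Section \ref{leak} into a distortion measure. Let $d(x,x)=0$ and
\begin{equation}
\label{metric}
d(x,y)=2n-\max\{t:~D_t(x)=D_t(y)\}\qquad\mbox{for }x\ne y.
\end{equation}
This function is symmetric, and its non-zero values lie in $[n+1,2n]$, so it is a metric. Its balls are the sets
$$B_t(y)=\{x:~D_v(x)=D_v(y)\mbox{ for some }v\ge t\},\qquad t=0,\ldots,n,$$
and by (P1),
\begin{equation}
\label{ballsize}
2^{n-t}\le|B_t(y)|\le2^{n-t+1}-1.
\end{equation}

The family of these balls is $2^{a+3}$-admissible. Requirement (i) holds because $B_0(y)=\cube$, and (ii) holds because the family is computable from $n$ and $a$. To verify (iii), let $A=B_t(y)$ and $1\le c\le|A|$, and let $u$ be the least integer with $2^{n-u+1}-1\le c$. Then $t\le u\le n$, every ball $B_u(\cdot)$ has at most $c$ elements, and $2^{n-u}>c/4$. The set $A$ is the union of $B_u(y)$ and one cell of each level $v=t,\ldots,u-1$. By (P3), a cell of level $v$ is covered by at most $2^{a+u-v}$ cells of level $u$, each of which lies in a ball $B_u(\cdot)$. The total number of balls used is at most
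$$1+\sum_{v=t}^{u-1}2^{a+u-v}\le2^{a+1}2^{u-t}\le2^{a+3}\,\frac{|A|}{c}.$$

For this family, $F_x$ is governed by the complexities of the descriptions:
\begin{equation}
\label{FD}
F_x(t-1)-O(\log n)\le C(D_t(x))\le F_x(t)+a+O(\log n),\qquad1\le t\le n.
\end{equation}
For the left inequality, compute from $D_t(x)$ the first string $y$ with $D_t(y)=D_t(x)$. The ball $B_t(y)$ contains $x$ and has depth at least $t-1$. For the right inequality, take a ball that attains $F_x(t)$, and compute a pair $(u,y)$ for which it equals $B_u(y)$. By (\ref{ballsize}), $u\ge t$, so $D_v(x)=D_v(y)$ for some $v\ge t$. By (P2), specifying $v$ and at most one selector yields $D_t(x)$.

We can now state the main theorem.

\begin{theorem}
\label{thm1}
Let $2\le\alpha\le2^n$.
\begin{enumerate}
\item[(a)] For every $\alpha$-admissible family $\calA_n$ and every curve $f\in\calF_n$,
$$E(f,\calA_n)\le\sqrt{\frac{n\log\alpha}{8}}+O(\sqrt n+\log\alpha).$$
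\item[(b)] If $\alpha\ge16$, there are a metric on $\cube$, whose balls form an $\alpha$-admissible family $\calA_n$, and a curve $f$ with $C(f)=O(\log n)$, such that
$$E(f,\calA_n)\ge\sqrt{\frac{n\log\alpha}{8}}-O(\sqrt n+\log\alpha).$$
\item[(c)] For the same metric,
$$E(f,\calA_n)\ge\frac12\sqrt{\frac{n\log\alpha}{8}}-O(\sqrt n+\log\alpha)$$
for the straight line $f(t)=\lfloor t/2\rfloor$, and for all curves in $\calF_n$ except a fraction of at most $\exp\{4-\sqrt{2n/\log\alpha}\}$.
\end{enumerate}
\end{theorem}

For $\alpha=n^\nu$, the worst-case accuracy is thus $(1+o(1))\sqrt{(\nu n\log n)/8}$. This should be set against the upper bound $O(\sqrt{n\log n})$ of \cite{VV10} and the logarithmic accuracy of \cite{VV04} for list distortion. For a sufficiently large constant $\alpha$, the accuracy is of order $\sqrt n$. The converse is not caused by the complexity of the curve, since the curve in (b) and the straight line in (c) are both simple.

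The converse also applies if the rate is taken to be the complexity of a reproduction string rather than that of a ball. Indeed, by the argument used for (\ref{FD}), the quantity $\min\{C(y):~d(x,y)\le2n-t\}$ lies between $F_x(t-1)-O(\log n)$ and $F_x(t)+O(\log n)$.

The constant has a simple explanation. To stay within a band of height $W$ around the curve, a string may need a new ball once every $2W$ units of depth. Each new ball can waste $\log\alpha$ bits, and the total waste must itself fit in the band. This gives $W=(n\log\alpha)/(2W)$, and the accuracy is $W/2$.

\medskip\noindent
{\em Proof of Theorem \ref{thm1}, parts (b) and (c).}
Take the metric (\ref{metric}) with $a=\lfloor\log\alpha\rfloor-3$ and with the permutations of Lemma \ref{lem1}. If $m=0$ or $n$ is bounded, then $\sqrt{n\log\alpha}=O(\log\alpha)$ and there is nothing to prove. So assume that $m\ge1$ and that $n$ is large.

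For a curve $f$, let $\omega(f)$ be the smallest of the following $2m+1$ numbers:
\begin{align*}
&h(ib)-h((i-1)b),&&i=1,3,\ldots,2m-1,\\
&f(ib)-f((i-1)b),&&i=2,4,\ldots,2m\ \mbox{ and }\ i=2m+1.
\end{align*}
Let $x$ be any string, and let $\tau=\max_t|F_x(t)-f(t)|$. By (\ref{FD}), there is $\tau'=\tau+a+O(\log n)$ such that $|C(D_{ib}(x))-f(ib)|\le\tau'$ for $i=0,\ldots,2m+1$. Writing $\eta=\omega(f)-2\tau'$, we obtain
$$\delta_{2k-1}(x)\le b-\eta,\qquad\delta_{2k}(x)\ge\eta\qquad(k=1,\ldots,m),\qquad\delta_{2m+1}(x)\ge\eta.$$
If $\eta\ge3\gamma$, then Lemma \ref{lem1} applies and gives $\eta\le O(\sqrt n)$. So in all cases $\eta\le O(\sqrt n+a)$, which means that
\begin{equation}
\label{omega}
E(f,\calA_n)\ge\frac{\omega(f)}{2}-O(\sqrt n+a).
\end{equation}

For part (b), let $f$ be constant on the first half of every block and have slope one everywhere else. This curve is computable from $n$ and $a$, and $\omega(f)=b$. By (\ref{mb}),
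$$\frac b2\ge\sqrt{\frac{na}{8}}-a\ge\sqrt{\frac{n\log\alpha}{8}}-O(\sqrt n+\log\alpha),$$
so (b) follows from (\ref{omega}).

For part (c), the straight line has $\omega(f)\ge(b-1)/2$. If $f$ is drawn uniformly from $\calF_n$, then each of the $2m+1$ numbers above is binomial with parameters $b$ and $1/2$. By Hoeffding's inequality and the bound $n\ge(2m+1)b$,
$$\Pr\{\omega(f)<b/2-\sqrt n\}\le(2m+1)e^{-2n/b}\le(2m+1)e^{-2(2m+1)}\le e^{-2m}.$$
By (\ref{mb}), $2m\ge\sqrt{2n/\log\alpha}-4$, so (c) also follows from (\ref{omega}). \qed

\medskip\noindent
{\em Proof of Theorem \ref{thm1}, part (a).}
In this proof, $a=\lceil\log\alpha\rceil$, the target curve is denoted by $f_0$, and $\epsilon$ stands for any term that is $O(\sqrt n+a)$. Let $W$ be the least even integer such that
\begin{equation}
\label{W}
W\ge\sqrt{\frac{n(a+2)}{2}}+2(a+2).
\end{equation}
Since $W/2\le\sqrt{(n\log\alpha)/8}+\epsilon$, it suffices to show that $E(f_0,\calA_n)\le W/2+\epsilon$.

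{\em Step 1: a simple reference curve.} Let $w=\lceil\sqrt n\,\rceil$, and divide $[0,n]$ into consecutive intervals of length $w$, of which the last may be shorter. Define a curve $f_1$ interval by interval. It has slope one on an interval if this keeps $f_1\le f_0$ at the right endpoint, and it is constant there otherwise. By induction, $0\le f_0-f_1<w$ at all the endpoints. Hence $|f_0-f_1|\le2w$ everywhere, while $C(f_1)=O(\sqrt n)$.

Let $f=[f_1-W/2]_+$, which is again a curve. From now on, $h$, $\mu$ and $\kappa$ refer to this $f$. We will find a string $x$ with
\begin{equation}
\label{goal}
f(t)-\epsilon\le F_x(t)\le f(t)+W+\epsilon\quad\mbox{for all }t,\qquad F_x(t)\le\epsilon\quad\mbox{whenever }f(t)=0.
\end{equation}
This is enough. Where $f(t)>0$, we have $f(t)=f_1(t)-W/2$, and where $f(t)=0$, we have $0\le f_1(t)\le W/2$. In both cases, (\ref{goal}) gives $|F_x(t)-f_1(t)|\le W/2+\epsilon$.

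{\em Step 2: the tree.} Let $t^*$ be the largest $t\le n$ with $f(t)=0$, let $H_i=i(a+2)$, and define
$$\sigma(t)=\max\{u\le n:~h(u)\le h(t)+W\}.$$
The tree alternates between {\em main} nodes and {\em auxiliary} nodes. Each node has a {\em nominal depth}, which does not exceed the depth of its label. A main node $Q$ of round $i$ and nominal depth $t$ will satisfy
\begin{equation}
\label{inv}
|Q|\ge2^{n-t-H_i},\qquad\kappa(Q)\le f(t).
\end{equation}
The root is the main node of round 0. It has nominal depth 0 and label $\cube$, and it satisfies (\ref{inv}).

Let $Q$ be a main node of round $i$ and nominal depth $t$. If $i\ge1$ and $\sigma(t)=n$, then $Q$ is a leaf. Otherwise, we set
\begin{equation}
\label{tprime}
t'=\begin{cases}t^*,&i=0,\\ \max\{u\le n:~f(u+W)\le f(\sigma(t))+W\},&i\ge1.\end{cases}
\end{equation}
For $i\ge1$, we have $t'\ge\sigma(t)\ge t$. We then carry out three operations.

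{\em Covering.} Cover the label of $Q$ by at most $2^{a+t'-t}$ balls of depth at least $t'$. Split $Q$ into pieces by assigning each string to the first of these balls that contains it. Discard the pieces smaller than $|Q|2^{-(a+t'-t)-1}$, which together make up at most half of $Q$. Each remaining piece $P$ lies in a ball $B'$ of depth at least $t'$, and by (\ref{inv}),
$$|P|\ge2^{n-t'-H_{i+1}+1}.$$

{\em Greedy extraction.} For each remaining piece, start with $R=P$ and repeat the following as long as $|R|\ge|P|/2$. Choose a ball $B''$ that attains $\mu(R)$, and remove the set $Q''=B''\cap R$ from $R$. We may and do choose $B''$ so that $t''=\dep(B'')\ge t'$, because $R\subseteq B'$, and so no ball of depth less than $t'$ does better than $B'$.

For the set $R$ just before the removal,
\begin{equation}
\label{muR}
2^{n-h(t')-H_{i+1}}\le2^{f(t')}|R|\le\mu(R)=2^{f(t'')}|Q''|\le2^{n-h(t'')}.
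\end{equation}
Since $\mu(Q'')\le\mu(R)$, it follows that $\kappa(Q'')\le f(t'')$. Since $h(t')\le h(t'')$, it also follows that $|Q''|\ge2^{n-t''-H_{i+1}}$. Thus $Q''$ satisfies (\ref{inv}) for round $i+1$ and nominal depth $t''$. Comparing the two ends of (\ref{muR}) gives, in addition,
\begin{equation}
\label{hgap}
h(t'')\le h(t')+H_{i+1}.
\end{equation}

{\em Grouping.} Group the sets $Q''$ extracted from $P$ according to the value of $\lfloor\log\mu(R)\rfloor\in\{0,\ldots,n\}$ at the time of their removal. Discard the groups whose union has fewer than $|P|/(4(n+1))$ elements. More than half of $P$ was extracted, so the remaining groups contain at least a quarter of $P$.

The union $U$ of each remaining group becomes an auxiliary child of $Q$, with label $B'$ and nominal depth $t'$. The sets $Q''$ in the group become the children of $U$. They are main nodes of round $i+1$, with labels $B''$ and nominal depths $t''$. The children of $Q$ contain at least $1/8$ of $Q$, and the children of $U$ partition $U$.

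We next bound the cost of $U$. We have $|U|\ge2^{n-t'-H_{i+1}-\lambda}$. Also, $U$ is contained in the set $R$ from which the first member of its group was removed. By the grouping rule and (\ref{muR}), every child $Q''$ of $U$ therefore satisfies
$$\mu(U)\le2\cdot2^{f(t'')}|Q''|\le2^{n-h(t'')+1}.$$
These two facts, together with $|Q''|\le|U|$ and (\ref{sizecost}), yield
\begin{align}
\kappa(U)&\le f(t'')+1,\label{U1}\\
\kappa(U)&\le f(t'+H_{i+1})+\lambda,\label{U2}\\
\kappa(U)&\le t'-h(t'')+H_{i+1}+\lambda+1.\label{U3}
\end{align}

{\em Step 3: the number of rounds.} Consider an internal main node of round $i\ge1$ and nominal depth $t$, and a grandchild of nominal depth $t''$ that is also internal. Write $\sigma=\sigma(t)$ and $\sigma''=\sigma(t'')$. Since $\sigma''<n$ and $t''\ge t'\ge\sigma$,
$$h(\sigma'')=h(t'')+W\ge h(\sigma)+W.$$
The equality implies that $\sigma''\ge t''+W\ge t'+W$. In particular $t'<n$, so the maximality in (\ref{tprime}) gives $f(t'+W)\ge f(\sigma)+W$. Hence
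$$f(\sigma'')\ge f(\sigma)+W.$$
Adding the last two displays, we get $\sigma''\ge\sigma+2W$.

It follows that an internal main node of round $i\ge1$ satisfies $2W(i-1)<n$. The number of rounds is therefore at most $N=\lceil n/(2W)\rceil+1=O(\sqrt n)$, and by (\ref{W}),
\begin{equation}
\label{HW}
H_N\le\frac{n(a+2)}{2W}+2(a+2)\le W.
\end{equation}
We have obtained a refinement tree $\calT$ of height at most $2N$. It is computable from $\calA_n$, $f_1$ and $a$, so $C(\calT,f)=O(\sqrt n)$.

{\em Step 4: the rate-distortion function of the surviving string.} Let $x$ be the string given by Lemma \ref{lem2}. Part (a) of that lemma gives the lower bound in (\ref{goal}).

Denote the path to the leaf of $x$ by $Q_0,U_1,Q_1,\ldots,U_I,Q_I$. Denote the corresponding nominal depths by
$$0=t_0\le t_1'\le t_1\le t_2'\le\cdots\le t_I.$$
By Lemma \ref{lem2}(b) and (\ref{cover}), every node $Q$ on the path, of nominal depth $u$, satisfies
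\begin{equation}
\label{serve}
F_x(t)\le\kappa^*(Q)+[t-u]_++\epsilon\qquad\mbox{for all }t.
\end{equation}
By (\ref{inv}) and (\ref{U1}),
$$\kappa^*(Q_i)\le f(t_i)+1,\qquad\kappa^*(U_i)\le\max\{f(t_{i-1})+1,\ \kappa(U_i)\}.$$
We apply (\ref{serve}) in four kinds of ranges, using $H_i\le W$ from (\ref{HW}).
\begin{enumerate}
\item Let $t\le t_1'=t^*$. By (\ref{U2}), $\kappa^*(U_1)\le f(t^*+H_1)+\lambda\le H_1+\lambda$. Hence $F_x(t)\le\epsilon$, which is the last claim in (\ref{goal}).

\item Let $i\ge2$ and $\sigma(t_{i-1})\le t\le t_i'$. By (\ref{U2}) and (\ref{tprime}),
$$\kappa^*(U_i)\le f(t_i'+W)+\lambda\le f(\sigma(t_{i-1}))+W+\lambda.$$
Hence $F_x(t)\le f(t)+W+\epsilon$.

\item Let $i\ge1$ and $t_i'\le t\le t_i$. By (\ref{hgap}),
$$f(t_{i-1})\le f(t_i')=t_i'-h(t_i')\le t_i'-h(t_i)+W.$$
Together with (\ref{U3}), this gives $\kappa^*(U_i)\le t_i'-h(t_i)+W+\lambda+1$. Since $h(t)\le h(t_i)$,
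$$F_x(t)\le t-h(t_i)+W+\epsilon\le f(t)+W+\epsilon.$$

\item Let $i\ge1$ and $t_i\le t\le\sigma(t_i)$. Here $h(t)\le h(t_i)+W$, and the node $Q_i$ gives
$$F_x(t)\le f(t_i)+(t-t_i)+\epsilon=t-h(t_i)+\epsilon\le f(t)+W+\epsilon.$$
\end{enumerate}
Since $\sigma(t_I)=n$, these ranges cover $\{0,\ldots,n\}$, and (\ref{goal}) is established. \qed

\section{Beyond Kolmogorov Complexity: Embedded Codes}
\label{beyond}

Requirement (iii) has a meaning in ordinary source coding as well. It implies that any two depths can be served by a two-stage code whose rates exceed the counting bound by at most $2\lceil\log\alpha\rceil$ bits. This is a form of successive refinability \cite{EC91}. One may then ask what it costs to serve all depths with one bit stream; for memoryless sources, codes with a growing number of layers were considered in \cite{NIW15}. A simpler version of our construction gives the worst-case answer.

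An {\em embedded code with redundancy $\Delta$} assigns to every $x\in\cube$ a codeword of $n+\Delta$ bits. For every $t=0,\ldots,n$, the first $t+\Delta$ bits of the codeword must determine a member of $\calA_n$ that contains $x$ and has depth at least $t$.

\begin{theorem}
\label{thm2}
Let $16\le\alpha\le2^n$. Every $\alpha$-admissible family has an embedded code with
$$\Delta\le\sqrt{2n\log\alpha}+O(\sqrt n+\log\alpha).$$
Conversely, there is a metric whose balls form an $\alpha$-admissible family for which every embedded code has
$$\Delta\ge\sqrt{2n\log\alpha}-O(\sqrt n+\log\alpha).$$
\end{theorem}

\noindent
{\em Proof of Theorem \ref{thm2}.}
For the direct part, let $a=\lceil\log\alpha\rceil$, $M=\lceil\sqrt{2n/a}\,\rceil+1$ and $\Delta=Ma$. Define $u_0=0$ and $u_i=\min\{n,\ u_{i-1}+\Delta-ia\}$. Then $u_M=n$, because $aM(M-1)/2\ge n$.

At stage $i$, the encoder covers the current ball by at most $2^{a+u_i-u_{i-1}}$ balls of depth at least $u_i$, and it sends the index of one that contains $x$. The first $i$ stages use $u_i+ia\le u_{i-1}+\Delta$ bits, so they serve every $t$ with $u_{i-1}<t\le u_i$. Finally, $\Delta\le\sqrt{2na}+2a$.

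For the converse, let $a=\lfloor\log\alpha\rfloor-3$, and let $m$ be the largest integer with $am(m+5)/2\le n$. Then $m>\sqrt{2n/a}-4$. We use the construction of Section \ref{leak} with two changes. Block $k$ now has length $(m-k+2)a$, and $\Pi_s$ adds $s$, modulo 2, to the first $a$ bits of the block. The blocks and selectors occupy $am(m+5)/2\le n$ bits.

Properties (P1)--(P3) do not depend on the block lengths or on the permutations. Hence (\ref{metric}) again defines a metric whose balls form a $2^{a+3}$-admissible family. Let $e_k$ be the total length of the first $k$ blocks, and fix a representation $B_u(y)$ for every ball.

Consider an embedded code. For $k=1,\ldots,m$, let $y^{(k)}$ be the center of the ball decoded for $x$ at depth $e_{k-1}+a$. Then $D_v(x)=D_v(y^{(k)})$ for some $v\ge e_{k-1}+a$. So either $x$ and $y^{(k)}$ agree in their first $e_k$ bits, or $v$ is interior to block $k$. In the latter case, $y^{(k)}$ determines the first $a$ bits of $\Pi_{s_k}(x_k)$, and these bits together with $x_k$ determine $s_k$.

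Let $k(x)$ be the first index $k$ for which $x$ and $y^{(k)}$ agree in their first $e_k$ bits, and put $k(x)=m+1$ if there is none. We count the strings with each value of $k(x)$.

If $k(x)=k\le m$, then the first $e_{k-1}+a+\Delta$ bits of the codeword determine $x_1,\ldots,x_k$, and hence also $s_1,\ldots,s_{k-1}$. These are $e_k+(k-1)a=e_{k-1}+(m+1)a$ bits of $x$. Therefore at most $2^{n+\Delta-ma}$ strings have $k(x)=k$.

If $k(x)=m+1$, then the first $e_m+\Delta$ bits of the codeword determine all the blocks, through the ball decoded at depth $e_m$, and hence all the selectors. These are $e_m+ma$ bits of $x$, so the same bound holds.

Summing over the values of $k(x)$ gives $2^n\le(m+1)2^{n+\Delta-ma}$. Thus
$$\Delta\ge ma-\log(m+1)\ge\sqrt{2na}-4a-\log(n+1),$$
which proves the converse. \qed

\end{document}
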